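\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\FF}{\mathfrak F}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\rann}{r.ann}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The word problem in noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a left and right noetherian ring given by a finite, or more generally a recursively enumerable, set of relations. We prove that the word problem of $R$ is solvable provided that each prime factor ring of $R$ is primitive or has a prime ideal of height one. In particular, every finitely presented noetherian algebra of finite Krull dimension, or of finite Gelfand--Kirillov dimension, has solvable word problem. This extends a theorem of Baur on commutative rings. We also show that, relative to a suitable oracle, the conclusion fails for a noetherian domain with an infinite descending chain of prime ideals.
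\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $R$ be a ring given by generators and relations. The \emph{word problem} for $R$ asks for an algorithm which decides whether a given polynomial in the generators is zero in $R$. We say that $R$ is \emph{recursively presented} if its relations can be listed by an algorithm. In that case the polynomials which vanish in $R$ can be listed too, so the whole difficulty is to certify that an element is \emph{not} zero. Throughout, noetherian means left and right noetherian.

For general finitely presented rings no such algorithm exists, as the semigroup rings of the examples of Markov and Post show. For commutative rings, however, the ascending chain condition is enough to produce one, even without finite generation.

\begin{theorem}[{Baur \cite{Baur}}]\label{baur}
Every recursively presented commutative noetherian ring has solvable word problem.
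\end{theorem}

The word problem is also solvable in many familiar noncommutative noetherian rings. Examples are the algebras of solvable type, which include Weyl algebras and enveloping algebras of finite-dimensional Lie algebras \cite{KW}, and the integral group rings of polycyclic-by-finite groups \cite{BCM}. These results rest on normal forms which are special to the rings concerned. Two general methods are available as well: that of Kuznetsov \cite{Kuz} for simple rings, and that of McKinsey \cite{McK} for finitely presented rings with enough finite quotients. Neither applies to a typical noetherian ring, and we are led to the following question.

\begin{question}\label{Q}
Does Theorem \ref{baur} hold without commutativity? In particular, does every finitely presented noetherian algebra have solvable word problem?
\end{question}

The usual commutative tools are missing here. One cannot in general localise at a prime ideal, and Fang and Bell \cite{FB} have recently shown that the powers of the Jacobson radical of a noetherian ring may have nonzero intersection. Nevertheless the answer is positive under a mild hypothesis on prime ideals. Call an ideal \emph{decidable} if there is an algorithm for membership of it.

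\begin{theorem}[Theorem \ref{main}]\label{T1}
Let $R$ be a recursively presented noetherian ring. Suppose that every prime factor ring $S$ of $R$ has at least one of the following properties:
\begin{enumerate}
\item[(a)] $S$ is left or right primitive;
\item[(b)] $S$ has a prime ideal of height one;
\item[(c)] $S$ has an ideal $I$ such that $S/I$ is artinian and $\bigcap_{n\geq 1}I^n=0$.
\end{enumerate}
Then every ideal of $R$ is decidable. In particular, $R$ has solvable word problem.
\end{theorem}

The hypothesis holds whenever $R$ has the descending chain condition on prime ideals, so Theorem \ref{T1} contains Theorem \ref{baur}. It also settles Question \ref{Q} for all algebras of finite dimension, in either of the two usual senses.

\begin{theorem}[Theorem \ref{algebras}]\label{T2}
Let $A$ be a finitely presented noetherian algebra over an arbitrary field. If $A$ has finite left or right Krull dimension, or finite Gelfand--Kirillov dimension, then $A$ has solvable word problem.
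\end{theorem}

We have not found either result in the literature. The main new ingredient is a test for an element $a$ of a prime ring to be nonzero. Fix a prime $P$ of height one and a regular element $c\in P$. Starting from the ideal generated by $a$, cancel $c$ wherever possible. Then $a\neq 0$ exactly when this process eventually produces an element outside $P$. The test uses neither localisation nor powers of $P$, and so it applies even when $P=P^2$.

Kase has constructed a noetherian domain with an infinite descending chain of primes (see \cite[Example 2.9]{Tsu}), so the hypothesis of Theorem \ref{T1} is not automatic. Our proof remains valid when all algorithms are given access to an oracle, and in that form the hypothesis cannot be removed.

\begin{theorem}[Theorem \ref{kase}]\label{T3}
There are a set $X\subseteq\NN$ and an $X$-recursive presentation of a noetherian domain whose word problem is not solvable with oracle $X$.
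\end{theorem}

Our answer to Question \ref{Q} is therefore not complete. We leave open the case of a ring with a prime factor which fails all of (a), (b) and (c). Theorem \ref{T3} does not decide this case, since it needs an oracle and its presentation is infinite.

Section 2 collects what we need about recursive presentations and regular elements. In Section 3 we treat prime rings, where only the right noetherian condition is required. In Section 4 we use both chain conditions to pass to arbitrary ideals, and we prove Theorems \ref{T1} and \ref{T2}. Section 5 contains the proof of Theorem \ref{T3}, and in Section 6 we give a restriction on the word problem which holds with no hypothesis on primes.

\section{Preliminaries}
All rings have an identity. Ideals are two-sided and modules are right modules unless we say otherwise. We abbreviate ``recursively enumerable'' to ``r.e.''.

\begin{definition}
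Let $\FF=\ZZ\langle x_0,x_1,\dots\rangle$ be the free ring on a finite or infinite list of variables. A \emph{recursive presentation} of a ring $R$ is a surjective homomorphism $\FF\to R$ whose kernel is r.e. Having fixed one, we call a subset of $R^n$ \emph{r.e.}, or \emph{decidable}, if its preimage in $\FF^n$ is so. We say that $R$ has \emph{solvable word problem} if $\{0\}$ is decidable.
\end{definition}

Elements of $R$ are always given to an algorithm by representatives in $\FF$. Equality in $R$ is an r.e.\ relation. Hence, if a system of finitely many equations is known to have a solution in $R$, then a solution can be found by search. Recall also that a set is decidable if and only if both it and its complement are r.e.

We only assert that algorithms exist. Thus an algorithm may have finitely many fixed elements of $R$ built into it, such as generators of a particular right ideal, and we do not need to say how these are found.

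\begin{lemma}\label{re}
Let $R$ be a recursively presented right noetherian ring. Then every submodule of $R^n$ is r.e. In particular, if $I$ is an ideal then $R/I$ is recursively presented, and $I$ is decidable if and only if $R\setminus I$ is r.e.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_p$ generate the submodule. A vector $v$ belongs to it if and only if $v=\sum y_jr_j$ for some $r_j\in R$, and this is an r.e.\ condition.
\end{proof}

\begin{definition}
Let $R$ be as in Lemma \ref{re} and let $M$ be an $R$-module with generators $m_1,\dots,m_n$. We say that $M$ has \emph{solvable word problem} if the relation module $\{(r_i)\in R^n\mid \sum m_ir_i=0\}$ is decidable.
\end{definition}

This does not depend on the generators, since any two finite generating sets can be expressed in terms of each other. An ideal $I$ is decidable if and only if the module $R/I$ has solvable word problem. The next lemma is standard.

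\begin{lemma}\label{ext}
Let $R$ be as in Lemma \ref{re} and let $N\leq M$ be finitely generated $R$-modules.
\begin{enumerate}
\item[(1)] If $M$ has solvable word problem then so does $N$.
\item[(2)] If $N$ and $M/N$ have solvable word problem then so does $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix generators $n_1,\dots,n_p$ of $N$, each expressed in terms of the generators of $M$. Part (1) is now clear. For (2), let $m\in M$ be given, and first decide whether $m$ is zero in $M/N$. If it is not, then $m\neq0$. If it is, search for an expression $m=\sum n_jr_j$. This is possible because equality in $M$ is r.e., by Lemma \ref{re}. Finally, decide whether $\sum n_jr_j$ is zero in $N$.
\end{proof}

An element is \emph{regular} if it is neither a left nor a right zero divisor. By Goldie's theorem, every nonzero ideal of a prime right noetherian ring contains a regular element \cite[\S2.3]{MR}. We will also use the following well-known fact.

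\begin{lemma}\label{minimal}
A regular element of a right noetherian ring lies in no minimal prime ideal.
\end{lemma}
\begin{proof}
Let $P_1,\dots,P_m$ be the minimal primes and let $N$ be their intersection. By a theorem of Goldie, a regular element $c$ remains regular modulo $N$ \cite[4.1.3]{MR}. Suppose that $c\in P_1$, and let $J=P_2\cap\dots\cap P_m$, which is the whole ring if $m=1$. Then $cJ\subseteq N$, so $J\subseteq N\subseteq P_1$. This is impossible, as $P_1$ is a proper prime ideal containing none of $P_2,\dots,P_m$.
\end{proof}

\section{The word problem in prime rings}
In this section we give one argument for each of the conditions (a), (b) and (c), and then combine them by noetherian induction.

\begin{notation}\label{Not}
Let $S$ be a recursively presented prime right noetherian ring. A prime ideal of $S$ has \emph{height one} if it is minimal among the nonzero prime ideals.
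\end{notation}

By Lemma \ref{re}, to solve the word problem in $S$ it is enough to show that $S\setminus\{0\}$ is r.e.

\subsection{Primitive rings}
The argument here is that of Kuznetsov \cite{Kuz}, applied to a simple module.

\begin{proposition}\label{prim}
Assume Notation \ref{Not}. Every maximal right ideal of $S$ is decidable. If $S$ is right primitive then $S$ has solvable word problem.
\end{proposition}
\begin{proof}
Let $\mm$ be a maximal right ideal. It is r.e.\ by Lemma \ref{re}. Its complement is r.e.\ too, since $r\notin\mm$ if and only if $1\in\mm+rS$. If $S/\mm$ is faithful, then $a\neq0$ if and only if $ra\notin\mm$ for some $r\in S$, which is an r.e.\ condition.
\end{proof}

\subsection{Primes of height one}
We now make precise the cancellation process described in the introduction.

\begin{definition}\label{sat}
For $a,c\in S$, let $\Sat_c(a)$ be the smallest ideal $J$ of $S$ such that $a\in J$ and, for all $x\in S$,
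\[
cx\in J\implies x\in J\qquad\text{and}\qquad xc\in J\implies x\in J.
\]
\end{definition}

Such an ideal exists, since these conditions hold for $J=S$ and are preserved under intersections. If $\Sat_c(a)\neq S$, then the image of $c$ in $S/\Sat_c(a)$ is regular.

\begin{lemma}\label{satre}
Assume Notation \ref{Not} and fix $c\in S$. Then $\{(a,x)\mid x\in\Sat_c(a)\}$ is an r.e.\ subset of $S^2$.
\end{lemma}
\begin{proof}
Let $Z$ be the kernel of $\FF\to S$, and let $\tilde a,\tilde c\in\FF$ represent $a$ and $c$. The preimage of $\Sat_c(a)$ is the smallest subset of $\FF$ which contains $Z\cup\{\tilde a\}$ and is closed under the following rules:
\begin{enumerate}
\item[(i)] from $f$ and $g$, pass to $f+g$;
\item[(ii)] from $f$, pass to $gfh$ for any $g,h\in\FF$;
\item[(iii)] from $\tilde cf$ or from $f\tilde c$, pass to $f$.
\end{enumerate}
Each rule has finitely many premises and is checked by a calculation in $\FF$. So a polynomial lies in this preimage if and only if it has a finite derivation from $Z\cup\{\tilde a\}$. As $Z$ is r.e., these derivations can be listed uniformly in $\tilde a$.
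\end{proof}

\begin{proposition}\label{height}
Assume Notation \ref{Not}. Let $P$ be a prime ideal of $S$ of height one and let $c\in P$ be regular in $S$. Then the following are equivalent for $a\in S$:
\begin{enumerate}
\item[(1)] $a\neq0$;
\item[(2)] $\Sat_c(a)\not\subseteq P$.
\end{enumerate}
Consequently, if $S$ has a decidable prime ideal of height one, then $S$ has solvable word problem.
\end{proposition}
\begin{proof}
Since $c$ is regular, the zero ideal is closed under both cancellation rules. Thus $\Sat_c(0)=0\subseteq P$, and (2) implies (1).

Now let $a\neq0$, put $J=\Sat_c(a)$, and suppose that $J\subseteq P$. Any prime ideal between $J$ and $P$ contains $a$, so it is nonzero, and hence equals $P$. Therefore $P/J$ is a minimal prime of the right noetherian ring $S/J$. But $P/J$ contains the image of $c$, which is regular in $S/J$. This contradicts Lemma \ref{minimal}, so (1) implies (2).

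Finally, suppose that $P$ is a decidable prime of height one. By Goldie's theorem we may fix a regular element $c\in P$. Given $a$, list $\Sat_c(a)$ using Lemma \ref{satre} and test each of its elements for membership of $P$. An element outside $P$ is found if and only if $a\neq0$, so $S\setminus\{0\}$ is r.e.
\end{proof}

\subsection{Ideals with artinian factor}
The third argument follows McKinsey's idea \cite{McK}, with modules of finite length in place of finite quotients. These modules need not be finite-dimensional, and $S$ need not be finitely presented. The point is that they can still be listed together with solutions of their word problems.

\begin{proposition}\label{powers}
Assume Notation \ref{Not}, and let $I$ be an ideal such that $S/I$ is right artinian. Then $\bigcap_{n\geq1}I^n$ is decidable.
\end{proposition}
\begin{proof}
Choose maximal right ideals $\mm_1,\dots,\mm_q$ containing $I$ such that every simple $S/I$-module is isomorphic to some $S/\mm_i$. They are decidable by Proposition \ref{prim}. For each of them fix a finite generating set, and also a finite generating set for the module of relations among those generators.

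Let $\mm$ be one of the $\mm_i$, with generators $y_1,\dots,y_p$, and let $M$ be a finitely generated module for which we have an algorithm solving the word problem. Given $u_1,\dots,u_p\in M$, we can decide whether they satisfy the finitely many chosen relations. That is, we can decide whether $y_j\mapsto u_j$ defines a homomorphism $\phi\colon\mm\to M$. If it does, then $\phi$ is computable, since we may search for an expression of a given element of $\mm$ in terms of the $y_j$. Put
\[
M_\phi=(M\oplus S)/\{(\phi(y),-y)\mid y\in\mm\}.
\]
This is an extension of $S/\mm$ by $M$. The pair $(m,r)$ is zero in $M_\phi$ if and only if $r\in\mm$ and $m+\phi(r)=0$. So we obtain an algorithm for the word problem of $M_\phi$, uniformly from $u_1,\dots,u_p$ and the algorithm for $M$.

Every extension $E$ of $S/\mm$ by $M$ arises in this way. Indeed, let $e\in E$ lift $1+\mm$ and define $\phi(y)=ey$ for $y\in\mm$. Then $(m,r)\mapsto m+er$ induces an isomorphism $M_\phi\cong E$.

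Starting from the zero module and repeating this construction in all possible ways, we obtain an effective list of modules, each with an algorithm for its word problem. Up to isomorphism, these are exactly the modules of finite length whose composition factors are killed by $I$. Hence the set
\[
U=\{a\in S\mid ma\neq0\text{ for some element $m$ of a module on the list}\}
\]
is r.e. Each module on the list is killed by a power of $I$. Conversely, $S/I^n$ is on the list for every $n$, because each $I^j/I^{j+1}$ is a finitely generated module over the right artinian ring $S/I$. Thus $U=S\setminus\bigcap_nI^n$, and Lemma \ref{re} completes the proof.
\end{proof}

\subsection{Decidability of prime ideals}
We can now put the three arguments together.

\begin{theorem}\label{primes}
Let $R$ be a recursively presented right noetherian ring which has an undecidable prime ideal. Then $R$ has a prime factor ring $S$ such that:
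\begin{enumerate}
\item[(1)] $S$ is not right primitive, and if $R$ is left noetherian then $S$ is not left primitive;
\item[(2)] $S$ has no prime ideal of height one;
\item[(3)] $\bigcap_nI^n\neq0$ for every ideal $I$ of $S$ such that $S/I$ is right artinian.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $P$ be maximal among the undecidable primes of $R$ and put $S=R/P$. By Lemma \ref{re}, $S$ is as in Notation \ref{Not}. Its word problem is unsolvable, while all of its nonzero primes are decidable. Now (1) follows from Proposition \ref{prim}, applied to $S$ and, if $R$ is left noetherian, to $S^{\mathrm{op}}$. Part (2) follows from Proposition \ref{height}, and (3) from Proposition \ref{powers}.
\end{proof}

\begin{corollary}
Let $R$ be a recursively presented right noetherian ring with the descending chain condition on prime ideals. Then every semiprime ideal of $R$ is decidable. In particular, if $R$ is semiprime then it has solvable word problem.
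\end{corollary}
\begin{proof}
A prime factor ring of $R$ is either simple, and so primitive, or has a minimal nonzero prime. By Theorem \ref{primes} all primes of $R$ are decidable, and a semiprime ideal is a finite intersection of primes.
\end{proof}

\section{The word problem in noetherian rings}
\subsection{From prime ideals to all ideals}
To deal with the nilpotent radical we use the chain condition on the left. The following lemma is a standard part of the theory of noetherian bimodules (cf.\ \cite[Chapter 8]{GW}), and we include its short proof.

\begin{lemma}\label{series}
Let $R$ be a noetherian ring and let $B$ be an $(R,R)$-bimodule which is finitely generated on each side. Then there is a chain of sub-bimodules
\[
0=B_0\subset B_1\subset\dots\subset B_t=B
\]
such that each $B_i/B_{i-1}$ embeds, as a right $R$-module, in $(R/P_i)^{n_i}$ for some prime ideal $P_i$ and some $n_i\geq1$.
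\end{lemma}
\begin{proof}
By the ascending chain condition, it is enough to find $B_1$ when $B\neq0$. Choose a nonzero sub-bimodule $B_1$ for which $P=\rann(B_1)$ is as large as possible. Then $P$ is prime. Indeed, if $I,J$ are ideals with $IJ\subseteq P$ and $I\not\subseteq P$, then $B_1I$ is a nonzero sub-bimodule killed by $P+J$, so $J\subseteq P$.

Let $T$ be the torsion submodule of $B_1$ as a right $R/P$-module. It is a sub-bimodule, since left multiplications are right module endomorphisms. As $R$ is left noetherian, $T=\sum_{j=1}^mRb_j$ for some $b_j$. By the right Ore condition in $R/P$, there is one element $c$, regular modulo $P$, with $b_jc=0$ for all $j$. Hence $Tc=0$ and $\rann(T)\supsetneq P$, so $T=0$ by the choice of $P$.

Let $Q$ be the simple artinian ring of left and right fractions of $R/P$. Being finitely generated and torsionfree, $B_1$ embeds in $B_1\otimes_{R/P}Q$, and hence in $Q^n$ for some $n$. Multiplying on the left by a common left denominator for the coordinates of its generators, we embed $B_1$ in $(R/P)^n$.
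\end{proof}

\begin{proposition}\label{reduce}
Let $R$ be a recursively presented noetherian ring. Then the following are equivalent:
\begin{enumerate}
\item[(1)] every prime ideal of $R$ is decidable;
\item[(2)] every $(R,R)$-bimodule which is finitely generated on each side has solvable word problem as a right module;
\item[(3)] every ideal of $R$ is decidable.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (1), let $B$ be as in (2), and take the chain of Lemma \ref{series}. Each module $(R/P_i)^{n_i}$ has solvable word problem, and so does $B_i/B_{i-1}$ by Lemma \ref{ext}(1). Applying Lemma \ref{ext}(2) repeatedly gives (2). For (2) implies (3), take $B=R/I$. That (3) implies (1) is clear.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a recursively presented noetherian ring, each of whose prime factor rings satisfies one of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)} of Theorem \ref{T1}. Then every ideal of $R$ is decidable.
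\end{theorem}
\begin{proof}
Every prime ideal is decidable by Theorem \ref{primes}, so Proposition \ref{reduce} applies.
\end{proof}

\begin{corollary}\label{cases}
Let $R$ be a recursively presented noetherian ring. Every ideal of $R$ is decidable in each of the following cases:
\begin{enumerate}
\item[(1)] $R$ has the descending chain condition on prime ideals;
\item[(2)] $R$ has finite left or right Krull dimension;
\item[(3)] $R$ is an algebra of finite Gelfand--Kirillov dimension over a field;
\item[(4)] every prime factor ring of $R$ which is not simple contains a nonzero normal element which is not a unit.
\end{enumerate}
\end{corollary}
\begin{proof}
Simple rings satisfy (a). In case (1), every other prime factor ring satisfies (b).

Cases (2) and (3) are contained in case (1). The length of a chain of primes is at most the Krull dimension \cite[6.4.5]{MR}. It is also at most the Gelfand--Kirillov dimension, since this drops by at least one on factoring out an ideal which contains a regular element \cite[Proposition 3.15]{KL}.

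For case (4) we use Jategaonkar's principal ideal theorem: in a right noetherian ring, a prime minimal over a normal non-unit has height at most one \cite[4.1.11]{MR}. So every prime factor ring which is not simple satisfies (b).
\end{proof}

Case (4) includes all commutative rings, and so recovers Theorem \ref{baur}.

\subsection{Finitely presented algebras}
Let $\kk$ be any field, possibly uncountable, and let
\[
A=\kk\langle x_1,\dots,x_m\rangle/(f_1,\dots,f_r).
\]
For a finitely generated subfield $F\subseteq\kk$ containing the coefficients of the $f_i$, let $A_F$ be the $F$-algebra with the same presentation, so that $A=A_F\otimes_F\kk$. A finitely generated field is computable. Taking the $x_i$ and the elements of $F$ as ring generators, we therefore get a recursive presentation of $A_F$. We say that $A$ has \emph{solvable word problem} if every such $A_F$ does. When $\kk$ is itself finitely generated this is the usual meaning.

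\begin{theorem}\label{algebras}
Let $A$ be a finitely presented noetherian algebra over a field $\kk$. If $A$ has the descending chain condition on prime ideals, then $A$ has solvable word problem. This applies whenever $A$ has finite left or right Krull dimension or finite Gelfand--Kirillov dimension.
\end{theorem}
\begin{proof}
Fix $F$ as above. The map $I\mapsto I\otimes_F\kk$ on one-sided ideals preserves strict inclusions, so $A_F$ is noetherian. By Corollary \ref{cases}(1), it remains to show that $A_F$ has the descending chain condition on primes.

Let $P$ be a prime of $A_F$ and let $Q$ be a prime of $A$ minimal over $PA$. We claim that $Q\cap A_F=P$. If not, then by Goldie's theorem $Q\cap A_F$ contains an element $c$ which is regular modulo $P$. Then $c$ is also regular in $A/PA=(A_F/P)\otimes_F\kk$, contradicting Lemma \ref{minimal}.

Now suppose that $P_1\supsetneq P_2\supsetneq\cdots$ are primes of $A_F$. Let $Q_1$ be a prime minimal over $P_1A$. Given $Q_i\supseteq P_iA\supseteq P_{i+1}A$, choose a prime $Q_{i+1}\subseteq Q_i$ minimal over $P_{i+1}A$. By the claim $Q_i\cap A_F=P_i$ for all $i$, so the $Q_i$ form a strictly descending chain in $A$. Hence the chain $(P_i)$ is finite.

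The last sentence follows from the bounds on chains of primes used in the proof of Corollary \ref{cases}.
\end{proof}

\section{A domain with no prime of height one}
Let $X\subseteq\NN$. If all algorithms are allowed to consult $X$, we obtain the notions of an $X$-recursive presentation and of an $X$-decidable set. The proofs above apply word for word, so Theorem \ref{main} holds relative to every $X$. We now show that its hypothesis is needed for this. The only facts we use about Kase's ring are the following, which are recorded by Tsutsui.

\begin{theorem}[{Kase; see \cite[Example 2.9 and its proof]{Tsu}}]\label{K}
There is a countable noetherian domain $K$ with nonzero ideals $P_0\supsetneq P_1\supsetneq\cdots$ and ring endomorphisms $\pi_n\colon K\to K$ such that $\ker\pi_n=P_n$, and such that each finite subset of $K$ is fixed pointwise by $\pi_n$ for all sufficiently large $n$.
\end{theorem}

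We present $K$ as a direct limit of copies of itself, in which elements are killed as numbers enter an undecidable set. This kind of coding is familiar from Dekker's construction of hypersimple sets (see \cite{Rog}).

\begin{theorem}\label{kase}
There are a set $X\subseteq\NN$ and an $X$-recursive presentation of $K$ in which $\{0\}$ is not $X$-decidable.
\end{theorem}
\begin{proof}
List the elements of $K$ without repetition as $r_0,r_1,\dots$. We choose integers $n_0<n_1<\cdots$ and nonzero elements $a_e\in P_{n_e}$ inductively, writing $\rho_e=\pi_{n_e}$. Suppose that the choices have been made for all $j<e$. Let $G_e$ be the finite set of all elements
\[
\rho_{j_1}\cdots\rho_{j_l}(r_i),\qquad\text{where $i\leq e$, $l\geq0$ and $j_1,\dots,j_l<e$ are distinct.}
\]
Take $n_e$ larger than its predecessors and so large that $\rho_e$ fixes $G_e\cup\{a_0,\dots,a_{e-1}\}$ pointwise. Then take any nonzero $a_e\in P_{n_e}$. Since the sets $G_e$ increase and the ideals $P_n$ decrease, we have:
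\begin{enumerate}
\item[(i)] $\rho_e$ fixes $G_i$ pointwise whenever $i\leq e$;
\item[(ii)] $\rho_e(a_j)=a_j$ if $j<e$, and $\rho_e(a_j)=0$ if $j\geq e$.
\end{enumerate}

Choose $X$ so that, in terms of the listing $(r_i)$, the ring operations of $K$ and the maps $(e,r)\mapsto\rho_e(r)$ and $e\mapsto a_e$ are computable from $X$. Let $C$ be a set which is $X$-r.e.\ but not $X$-decidable, and let $c_0,c_1,\dots$ be an $X$-computable listing of $C$ without repetition. Note that $c_t\to\infty$. Let $L$ be the direct limit of
\[
K\xrightarrow{\ \rho_{c_0}\ }K\xrightarrow{\ \rho_{c_1}\ }K\xrightarrow{\ \rho_{c_2}\ }\cdots,
\]
and write $[s,r]$ for the image in $L$ of the element $r$ of the $s$th copy of $K$. The ring $L$ is generated by the $[s,r]$. Its defining relations are the addition and multiplication tables of each copy, together with $[s,1]=1$ and $[s,r]=[s+1,\rho_{c_s}(r)]$. This is an $X$-recursive presentation.

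We first show that $L\cong K$. By (i), each $r\in K$ is fixed by $\rho_{c_t}$ for all large $t$. So $[s,r]$ is independent of $s$ for large $s$, and calling this element $\theta(r)$ defines a ring homomorphism $\theta\colon K\to L$. It is injective, because a nonzero element which is fixed by all later maps does not vanish in the limit.

To see that $\theta$ is surjective, consider $[s,r_i]$. Put $y_s=r_i$ and $y_{t+1}=\rho_{c_t}(y_t)$ for $t\geq s$. We claim that $y_t$ is obtained from $r_i$ by applying, in order, only those $\rho_{c_u}$ with $s\leq u<t$ and $c_u<i$. Indeed, if this holds for $t$, then $y_t\in G_i$ because the $c_u$ are distinct. By (i), $\rho_{c_t}$ then fixes $y_t$ unless $c_t<i$, which proves the claim for $t+1$. As $c_t\to\infty$, the sequence $(y_t)$ is eventually constant. If $y$ is its final value, then $[s,r_i]=\theta(y)$.

Finally, (ii) shows that
\[
[s,a_e]\neq0\iff c_t>e\text{ for all }t\geq s.
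\]
Suppose that the word problem of $L$ were $X$-decidable. Given $e$, we could then use $X$ to find an $s$ with $[s,a_e]\neq0$; one exists since $c_t\to\infty$. For this $s$ we have $e\in C$ if and only if $e\in\{c_0,\dots,c_{s-1}\}$. Thus $C$ would be $X$-decidable, a contradiction.
\end{proof}

\begin{remark}
The oracle is used only to carry out calculations in $K$ and with the $\rho_e$ and $a_e$. If these can be done effectively, then one may take $X=\emptyset$. We have not verified this.
\end{remark}

\section{More general rings}
We end with a restriction which needs no hypothesis on prime ideals. An r.e.\ set $Z$ is \emph{many-one complete} if every r.e.\ set is the preimage of $Z$ under a computable function. A word problem into which the halting problem is encoded directly has this property. The following argument is a routine use of Kleene's recursion theorem \cite{Rog}, and may well be known.

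\begin{proposition}\label{complete}
Let $R$ be a recursively presented ring with the ascending chain condition on two-sided ideals. Then the kernel of $\FF\to R$ is not many-one complete.
\end{proposition}
\begin{proof}
Suppose that it is, and let $W_0,W_1,\dots$ be the standard listing of the r.e.\ subsets of $\NN$. The set $\{(i,n)\mid n\in W_i\}$ is r.e., so there is a computable function $g\colon\NN^2\to\FF$ such that $n\in W_i$ if and only if $g(i,n)=0$ in $R$.

For each $i$, search for an $n$ such that, in $R$, the element $g(i,n)$ lies in the ideal generated by $g(i,0),\dots,g(i,n-1)$. Let $V_i=\{0,\dots,n-1\}$ for the first $n$ found, and let $V_i=\emptyset$ if there is none. The sets $V_i$ are r.e.\ uniformly in $i$, so by the recursion theorem $W_i=V_i$ for some $i$. Fix this $i$.

If the search finds some $n$, then $g(i,j)=0$ in $R$ for all $j<n$. Hence $g(i,n)=0$ in $R$, and so $n\in W_i=\{0,\dots,n-1\}$, which is absurd. Thus no $g(i,n)$ lies in the ideal generated by its predecessors. This contradicts the ascending chain condition.
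\end{proof}

In summary, suppose that a finitely presented noetherian ring has unsolvable word problem. By Proposition \ref{complete}, the halting problem is not many-one reducible to it. By Theorem \ref{main}, the ring has a prime factor which is primitive on neither side, and in which every nonzero prime ideal properly contains another nonzero prime ideal. We do not know whether such a ring exists.

\begin{thebibliography}{BCM}

\bibitem[BCM]{BCM}
G. Baumslag, F. B. Cannonito and C. F. Miller III, \emph{Computable algebra and group embeddings}, J. Algebra \textbf{69} (1981), 186--212.

\bibitem[Ba]{Baur}
W. Baur, \emph{Rekursive Algebren mit Kettenbedingungen}, Z. Math. Logik Grundlagen Math. \textbf{20} (1974), 37--46.

\bibitem[FB]{FB}
J. Fang and J. Bell, \emph{A counterexample to Jacobson's conjecture}, arXiv:2612.17947.

\bibitem[GW]{GW}
K. R. Goodearl and R. B. Warfield, Jr., \emph{An introduction to noncommutative Noetherian rings}, second edition, London Math. Soc. Student Texts 61, Cambridge University Press, 2004.

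\bibitem[KW]{KW}
A. Kandri-Rody and V. Weispfenning, \emph{Non-commutative Gr\"obner bases in algebras of solvable type}, J. Symbolic Comput. \textbf{9} (1990), 1--26.

\bibitem[KL]{KL}
G. R. Krause and T. H. Lenagan, \emph{Growth of algebras and Gelfand--Kirillov dimension}, revised edition, Grad. Stud. Math. 22, Amer. Math. Soc., 2000.

\bibitem[Ku]{Kuz}
A. V. Kuznetsov, \emph{Algorithms as operations in algebraic systems} (Russian), Uspekhi Mat. Nauk \textbf{13} (1958), no.~3, 240--241.

\bibitem[MR]{MR}
J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, revised edition, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem[Mc]{McK}
J. C. C. McKinsey, \emph{The decision problem for some classes of sentences without quantifiers}, J. Symbolic Logic \textbf{8} (1943), 61--76.

\bibitem[Ro]{Rog}
H. Rogers, Jr., \emph{Theory of recursive functions and effective computability}, McGraw-Hill, 1967.

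\bibitem[Ts]{Tsu}
H. Tsutsui, \emph{Primitive Noetherian fully prime rings with infinitely many ideals}, arXiv:2612.43077.

\end{thebibliography}

\end{document}
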